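# Continuity of the Feynman–Kac formula with multivalued Neumann conditions: an exact criterion and sharp Hölder exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardoux and Răşcanu studied the continuity of $u(t,x)=Y_t^{t,x}$ for a backward equation driven by a reflected diffusion, its boundary local time, and two subdifferentials linked by compatibility conditions. We allow general maximal monotone operators and arbitrary growth in $y$. We show that the compatibility conditions can be removed for all data if and only if the set of regular points of the local time is closed. For an arbitrary diffusion, one weaker invariance condition suffices. Under the original hypotheses we also give an explicit modulus of continuity. For Lipschitz data its Hölder exponents are $1/2$ in space and $1/4$ in time, and both are optimal. Without multivalued terms, they improve to $1$ and $1/2$, also for degenerate systems.

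## 1. Setting and results

### 1.1 The equation

Let $D=\{\phi<0\}\subset\mathbb R^d$ be a bounded domain, where $\phi\in C_b^3$, $\partial D=\{\phi=0\}$ and $|\nabla\phi|=1$ on $\partial D$. Let $f(t,x)$ and $g(t,x)$ be continuous, with
$$\langle x-x',f(t,x)-f(t,x')\rangle\le C|x-x'|^2,\qquad |g(t,x)-g(t,x')|\le C|x-x'|.$$
No ellipticity is assumed. For $(t,x)\in[0,T]\times\overline D$, let $(X,A)=(X^{t,x},A^{t,x})$ solve
$$dX_s=f(s,X_s)ds+g(s,X_s)dB_s-\nabla\phi(X_s)dA_s,\qquad (X_s,A_s)=(x,0)\ \text{ for }s\le t.$$
Here $B$ is a $k$-dimensional Brownian motion, $X$ stays in $\overline D$, and $A$ is continuous, nondecreasing and grows only when $X\in\partial D$. We use the augmented filtration of the increments of $B$ after $t$, and write $E_s$ for conditional expectation.

The pair $(X,A)$ exists, is unique, and is continuous in $(t,x)$ in every $L^p(\Omega;C[0,T])$ [13, Theorem 4.54, Proposition 4.55, Corollary 4.56]. Consequently it has the strong Markov property. Put $\mathcal L=\frac12\operatorname{Tr}(gg^*D^2)+\langle f,\nabla\rangle$.

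We consider the $\mathbb R^m$-valued backward equation associated with
$$-\partial_tu-\mathcal Lu+\mathcal M(u)\ni F(t,x,u,(\nabla u)^*g)\ \text{ in }D,\qquad \partial_nu+\mathcal N(u)\ni G(t,x,u)\ \text{ on }\partial D,$$
and $u(T,\cdot)=\kappa$. The data are **admissible** if the following two conditions hold.

**(H1)** $F,G,\kappa$ are continuous. For some $\mu,\ell\ge0$, $F$ is $\ell$-Lipschitz in $z$, and
$$\langle y-y',F(t,x,y,z)-F(t,x,y',z)\rangle\le\mu|y-y'|^2,$$
$$\langle y-y',G(t,x,y)-G(t,x,y')\rangle\le\mu|y-y'|^2.$$

**(H2)** $\mathcal M,\mathcal N$ are maximal monotone operators on $\mathbb R^m$ whose domains have a common interior point. With $P=\overline{\operatorname{dom}\mathcal M}$ and $Q=\overline{\operatorname{dom}\mathcal N}$, we have $\kappa(\overline D)\subset P$ and $\kappa(\partial D)\subset Q$.

**Definition.** Consider progressively measurable triples $(Y,Z,K)$ on $[t,T]$ such that $Y$ and $K$ are continuous, $K$ has finite variation, $K_t=0$, $\int_t^T|Z|^2ds<\infty$, and $E\sup_s e^{\lambda A_s}|Y_s|^2<\infty$ for all $\lambda$. Such a triple is a *solution from $(t,x)$* if the following hold almost surely.

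* **(S1)** $Y_T=\kappa(X_T)$ and $dY=dK-F(s,X,Y,Z)ds-G(s,X,Y)dA+Z\,dB$.
* **(S2)** $Y_s\in P$ for all $s$, and $Y_s\in Q$ for $dA$-almost all $s$.
* **(S3)** The measure $\langle Y-y,\,dK-a\,ds-b\,dA\rangle$ is nonnegative whenever $y$ is a continuous path and $a,b$ are bounded Borel paths with $a_s\in\mathcal M(y_s)$ $ds$-a.e. and $b_s\in\mathcal N(y_s)$ $dA$-a.e.

This adapts the usual definition for forward multivalued equations [5, 16]. If $dK=U\,ds+V\,dA$ with $U\in\mathcal M(Y)$ and $V\in\mathcal N(Y)$, then (S2) and (S3) hold. So the solutions used in [14] are solutions in this sense. We put $u(t,x)=Y_t^{t,x}$, which is deterministic.

### 1.2 Previous results

Pardoux and Zhang [15] introduced the case $\mathcal M=\mathcal N=0$, and Maticiuc and Răşcanu [10] the case of subdifferentials. The continuity proofs in both papers were incomplete; see [11, 14]. In [11], continuity was proved under compatibility conditions for $F$ independent of $z$ and $G$ Lipschitz.

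The most general continuity statement I know for this equation is Theorem 2 of Pardoux and Răşcanu [14]. It assumes (H1), linear growth of $F$ and $G$ in $y$, the following condition, and two further inequalities of the same kind.

**(C)** $\mathcal M=\partial\varphi$ and $\mathcal N=\partial\psi$, where $\varphi,\psi$ are proper, convex and lower semicontinuous, with a common minimizer interior to both domains. The functions $\varphi\circ\kappa$ and $\psi\circ\kappa$ are bounded. For some $c$, all $\varepsilon>0$ and all arguments, the Moreau–Yosida regularizations satisfy
$$\langle\nabla\varphi_\varepsilon,\nabla\psi_\varepsilon\rangle\ge0,\quad \langle\nabla\varphi_\varepsilon,G\rangle\le c|\nabla\psi_\varepsilon|(1+|G|),\quad \langle\nabla\psi_\varepsilon,F\rangle\le c|\nabla\varphi_\varepsilon|(1+|F|).\tag{1}$$

The later well-posedness theory [12] relaxes the growth condition but keeps inequalities of type (1). These exclude basic examples. With $m=1$, $\varphi=0$ and $F=1$, they fail for the friction law $\psi(y)=|y|$. They also fail for the Signorini condition, where $\psi$ is the convex indicator $I_{(-\infty,0]}$. The recent path-dependent continuity result [6] concerns single-valued equations.

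As for rates, Li and Tang [8, (3.6) and Theorem 3.2] obtained the exponents $1/2$ in $x$ and $1/4$ in $t$. They treat scalar controlled equations in convex domains, with Lipschitz data, $G\in C^{1,2,2}$ and no multivalued terms. For scalar single-valued equations, viscosity methods also give regularity estimates [2, 7]. Those methods use the scalar maximum principle, which is unavailable for the systems considered here.

**A gap in [14].** The proof in the arXiv version of [14] uses the inequality $\langle Y-Y',dK-dK'\rangle\ge0$ for solutions from different starting points. This can fail, because their local times differ. Take $D=(0,1)$, $g=0$, $f=-1$, $F=G=\varphi=0$, $\psi(y)=y^2/2$, $\kappa=1$ and $t=x=0<x'<\min(1,T)$. For $s<x'$,
$$Y_s=e^{s-T}<e^{x'-T}=Y'_s,\qquad dK=Y\,ds,\qquad dK'=0.$$
Our proofs do not use this inequality, so they also establish the statement of [14].

### 1.3 New results

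For a closed convex set $\mathcal S$, let $\pi_{\mathcal S}$ be the projection onto it. Put $n_{\mathcal S}(y)=y-\pi_{\mathcal S}y$ and $d_{\mathcal S}=|n_{\mathcal S}|$. Our invariance condition is:

**(I)** $\kappa(\overline D)\subset Q$, and $\langle n_Q(y),F(t,x,y,z)-a\rangle\le0$ for all $t,x,y,z$ and $a\in\mathcal M(y)$.

It does not involve $G$. It is automatic if $P\subset Q$, for example if $\mathcal N=\partial\psi$ with $\psi$ finite.

Define the set of regular points of the local time by
$$\mathcal R=\{(t,x)\in[0,T)\times\overline D:\ \tau^{t,x}=t\text{ a.s.}\},\qquad \tau^{t,x}=\inf\{s\ge t:A_s^{t,x}>0\}\wedge T.$$
Clearly $\mathcal R\subset[0,T)\times\partial D$.

**Theorem 1.** For admissible data there is at most one solution from each $(t,x)$. Moreover:

**(a)** For admissible data satisfying (I), a solution exists from every $(t,x)$, and $u$ is continuous on $[0,T]\times\overline D$. Condition (C) implies (I).

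**(b)** For given $D,f,g,T$, the following are equivalent:

1. $\mathcal R$ is closed in $[0,T)\times\overline D$.
2. For every $m$ and all admissible data, a solution exists from every $(t,x)$, and $u$ is continuous on $[0,T]\times\overline D$.

The set $\mathcal R$ is closed if at every boundary point either $g^*\nabla\phi\ne0$ or $\mathcal L\phi>0$, but it is not always closed. Both facts are checked at the end of Section 5. In particular, no compatibility condition is needed for a nondegenerate diffusion.

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)\ge r$. Given a radius $R_1$, consider moduli $\omega_f,\omega$ such that, for $x,x'\in\overline D$ and $|y|,|y'|\le R_1$,
$$\begin{aligned}
&|f(t,x)-f(t,x')|\le\omega_f(|x-x'|),\qquad |\kappa(x)-\kappa(x')|\le\omega(|x-x'|),\\
&|F(t,x,y,z)-F(t,x',y',z)|\le\omega(|x-x'|+|y-y'|)(1+|z|^2),\\
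&|G(t,x,y)-G(t',x',y')|\le\omega(|t-t'|^{1/2}+|x-x'|+|y-y'|).
\end{aligned}\tag{2}$$
Such moduli always exist. Indeed, for bounded $y$, the function $F/(1+|z|^2)$ tends uniformly to zero as $|z|\to\infty$, so it is uniformly continuous.

**Theorem 2.** Assume (H1) and (C). There is a radius $R_1$, depending only on the data, for which the following holds. Let $\omega_f,\omega$ satisfy (2), and put $\delta=\omega_f(|t-t'|^{1/2}+|x-x'|)$.

**(a)** $|u(t,x)-u(t',x')|\le C\big(\omega(\delta)+\sqrt\delta\big)$.

**(b)** If $\mathcal M=\mathcal N=0$, then $|u(t,x)-u(t',x')|\le C\omega(\delta)$.

**(c)** For linear $\omega_f,\omega$, part (a) gives the Hölder exponents $1/2$ in $x$ and $1/4$ in $t$. Neither can be increased, even under all the hypotheses of [14] with $m=d=1$ and $F=G=\kappa=0$.

Part (b) says that there is no loss of regularity: Lipschitz data give a function that is Lipschitz in $x$ and $1/2$-Hölder in $t$. Its novelty is for systems, with arbitrary coupling in $(y,z)$ and a degenerate diffusion.

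## 2. Preliminaries

**Conventions.** Unless indicated otherwise, constants do not depend on starting points or on the penalization parameter $\varepsilon$. For a random variable $\xi$, the notation $\xi=O(a)$ means that $\|\xi\|_{L^p}\le C_pa$ for every $p<\infty$. Thus $O(a)O(b)=O(ab)$. By concavity, $\xi=O(a)$ implies $\omega(|\xi|)=O(\omega(a))$.

A continuous adapted nondecreasing process $L$ with $L_t=0$ has *bounded potential* if $E_s(L_T-L_s)\le C$ for all $s$. The classical energy inequality $EL_T^p\le p!\,C^p$ then gives $L_T=O(1)$.

We also use the *convex Itô inequality*: if $h$ is convex and $C^1$, and $Y$ is a continuous semimartingale, then $h(Y)-\int\langle\nabla h(Y),dY\rangle$ is nondecreasing. This follows by mollifying $h$.

**Monotone operators.** Let $\mathcal T$ be maximal monotone, with Yosida approximation $\mathcal T_\varepsilon$ and minimal section $\mathcal T^0$. We use the following facts [4].

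* $\mathcal T_\varepsilon$ is monotone and $1/\varepsilon$-Lipschitz, and $\mathcal T_\varepsilon y\in\mathcal T(y-\varepsilon\mathcal T_\varepsilon y)$. On the domain, $|\mathcal T_\varepsilon|\le|\mathcal T^0|$ and $\mathcal T_\varepsilon\to\mathcal T^0$.
* The set $\mathcal S=\overline{\operatorname{dom}\mathcal T}$ is convex, and $\varepsilon\mathcal T_\varepsilon\to n_{\mathcal S}$ locally uniformly. The interior of $\mathcal S$ lies in the domain, and $\mathcal T$ is bounded on compact subsets of this interior.
* The sum of two maximal monotone operators is maximal monotone if their domains have a common interior point.

The characterization of the projection also gives
$$\mathcal S'\subset\mathcal S\quad\Longrightarrow\quad\langle n_{\mathcal S},n_{\mathcal S'}\rangle\ge d_{\mathcal S}^2.\tag{3}$$

**Normalization.** Translate $y$, then subtract one constant vector from both $\mathcal M$ and $F$, and another from both $\mathcal N$ and $G$. We may thus assume
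$$0\in\operatorname{int}P\cap\operatorname{int}Q,\qquad 0\in\mathcal M(0)\cap\mathcal N(0).$$
This preserves (I). Under (C), only the translation is needed, and we arrange that $\varphi,\psi\ge0$ and $\varphi(0)=\psi(0)=0$.

**The forward process.** Itô's formula gives
$$A_s=\phi(x)-\phi(X_s)+\int_t^s\mathcal L\phi(r,X_r)dr+\int_t^s\nabla\phi(X_r)^*g(r,X_r)dB_r.\tag{4}$$
The integrands are bounded, so $E_se^{\lambda(A_T-A_s)}\le C_\lambda$ for every $\lambda$.

**Lemma 3.** We have $E|X_s-x|+EA_s\le C\sqrt{s-t}$. Let $(X',A')$ start from $(t,x')$, and put $\delta=\omega_f(|x-x'|)$ and $\eta=\phi(X)-\phi(X')$. Then
$$d\eta=\beta\,ds+\sigma\,dB-d(A-A'),$$
where
$$\sup_s\big(|X-X'|+|\eta|+|\beta|+|\sigma|+|A-A'|\big)=O(\delta),\qquad \int_t^T|\eta|\,d(A+A')=O(\delta^2).\tag{5}$$

*Proof.* Taylor's formula gives $\langle v'-v,\nabla\phi(v)\rangle\le c_\phi|v-v'|^2$ for $v\in\partial D$ and $v'\in\overline D$. Following Lions and Sznitman [9], apply Itô's formula to
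$$q=e^{2c_\phi(\phi(X)+\phi(X'))}|X-X'|^2.$$
The local time terms are nonpositive. Hence $dq\le Cq\,ds+dM$, where $M$ is a martingale with $d\langle M\rangle\le Cq^2ds$. The Burkholder–Davis–Gundy (BDG) and Gronwall inequalities give $\sup|X-X'|=O(|x-x'|)$.

The same computation for $e^{2c_\phi\phi(X)}|X-x|^2$ gives $E|X_s-x|^2\le C(s-t)$. The bound for $EA_s$ then follows from (4).

Subtracting two copies of (4) gives the equation for $\eta$, with
$$|\beta|\le C\omega_f(|X-X'|),\qquad |\eta|+|\sigma|\le C|X-X'|.$$
Together with BDG, this proves the first bound in (5).

Finally, $\eta\ge0$ on the support of $dA$, and $\eta\le0$ on the support of $dA'$. Therefore
$$2\int_t^T|\eta|\,d(A+A')=\eta_t^2-\eta_T^2+\int_t^T(2\eta\beta+|\sigma|^2)ds+2\int_t^T\eta\sigma\,dB=O(\delta^2).\qquad\square$$

The next lemma is a version of the standard energy estimate.

**Lemma 4.** Let $dW=-d\Theta+\zeta\,dB$, with $\Theta$ continuous and of finite variation. Put $e_s=\exp(\lambda(s-t+A_s))$, where $\lambda\ge0$, and assume $E\sup e^2|W|^2<\infty$. Suppose that
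$$\langle W,d\Theta\rangle\le\tfrac14|\zeta|^2ds+\lambda|W|^2(ds+dA)+|W|dL+dS,$$
where $L$ is nondecreasing, $S$ has finite variation, and both are continuous and vanish at $t$. Then
$$E\sup|W|^2+E\int_t^T|\zeta|^2ds\le C\,\big\||W_T|^2+L_T^2+\sup|S|\big\|_{L^2}.$$

*Proof.* Assume the right side is finite, and put $w=\sup e|W|$. Integration by parts gives $|\int_s^{s'}e^2dS|\le2e_T^2\sup|S|$. By Itô's formula, for $s\le s'$,
$$e_s^2|W_s|^2+\tfrac12\int_s^{s'}e^2|\zeta|^2dr\le e_{s'}^2|W_{s'}|^2+2we_TL_T+4e_T^2\sup|S|-2\int_s^{s'}e^2\langle W,\zeta\,dB\rangle.$$
Localization shows that $E\int e^2|\zeta|^2<\infty$, so the stochastic integral is a martingale.

Take $s'=T$. Taking expectations at $s=t$ bounds $\frac12E\int e^2|\zeta|^2$ by the expectation of the first three terms on the right. By BDG, the expected supremum of the last term is at most $\frac14Ew^2+CE\int e^2|\zeta|^2$. Take the supremum in $s$ and absorb the term containing $w$ by Young's inequality. Conclude by Cauchy–Schwarz and $Ee_T^4\le C$. $\square$

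**Proof of uniqueness.** We use a midpoint argument, as for forward equations [5]. Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions from the same point. Put $\bar Y=(Y+Y')/2$ and $y=(1-\theta)\bar Y$, where $0<\theta<1$.

The path $y$ lies in a compact subset of $\operatorname{int}P$, and $dA$-a.e. in a compact subset of $\operatorname{int}Q$. So (S3) applies to both solutions with $a=\mathcal M^0(y)$ and $b=\mathcal N^0(y)$. Add the two inequalities and use $\langle y,a\rangle\ge0$ and $\langle y,b\rangle\ge0$. This gives
$$\tfrac12\langle Y-Y',dK-dK'\rangle+\theta\langle\bar Y,dK+dK'\rangle\ge0.$$
Let $\theta\to0$. Lemma 4 with $\lambda=\mu+\ell^2$ and $L=S=0$ now gives $Y=Y'$ and $Z=Z'$. Hence $K=K'$. $\square$

## 3. Comparing two starting points

The total variation of $A-A'$ need not be small. We use the second bound in (5) instead.

In this section, $(Y,Z,K)$ and $(Y',Z',K')$ are only assumed to satisfy (S1), from $(t,x)$ and $(t,x')$ with $x\ne x'$, together with
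$$|Y|,|Y'|\le R,\qquad \int_t^T|Z|^2ds+\int_t^T(|dK|+|dK'|)=O(1).$$
Assume (H1), and assume (2) with
$$R_1=R+\sup_{\overline D}|\phi|\cdot\sup_{|y|\le R}|G|.$$
Let $\delta$ and $\eta$ be as in Lemma 3.

**Lemma 5.** There is a decomposition
$$G(s,X,Y)\,d(A-A')=-d\Gamma+dJ+\nu\,dB,$$
where $\Gamma$ and $J$ are continuous and adapted, $|\Gamma|\le|\eta|\sup_{|y|\le R}|G|$, and
$$\int_t^T|dJ|+\Big(\int_t^T|\nu|^2ds\Big)^{1/2}=O(\omega(\delta)).$$

*Proof.* We mollify $G$ at a scale depending on $\eta$. This is inspired by Barles' test functions for nonlinear Neumann problems [1].

Write $\xi=(x,y)$. Extend $G$ from $[0,T]\times\overline D\times\{|y|\le R\}$ to all $(s,\xi)$, with the same supremum norm and with parabolic modulus $C\omega$. To do so, apply McShane's extension to each coordinate, then project onto a ball.

Let $\Phi$ be a smooth compactly supported probability density. Let $G^\rho$ be the convolution of $G$ with $\rho^{-d-m-2}\Phi(s/\rho^2,\xi/\rho)$. All derivatives of this kernel, including those in $\rho$, have integral zero. Hence, for $j=1,2$,
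$$|G^\rho-G|\le C\omega(\rho),\qquad |\nabla^j_{(\rho,\xi)}G^\rho|\le C\rho^{-j}\min(1,\omega(\rho)),\qquad |\partial_sG^\rho|\le C\rho^{-2}\omega(\rho).$$

For a real variable $\eta$, define the smooth functions
$$\rho(\eta)=\sqrt{\delta^2+\eta^2/\delta^2},\qquad H(s,\xi,\eta)=\eta\,G^{\rho(\eta)}(s,\xi),$$
and put $\vartheta=\omega(\delta)/\delta\ge1$. Since $\rho\ge\delta$, concavity gives $\omega(\rho)\le\vartheta\rho$. Also
$$|\eta|\le\delta\rho,\qquad |\rho'|\le1/\delta,\qquad |\rho''|\le1/(\delta^2\rho).$$
We have
$$H_\eta=G^\rho+\eta\rho'\partial_\rho G^\rho,\qquad H_{\eta\eta}=(2\rho'+\eta\rho'')\partial_\rho G^\rho+\eta(\rho')^2\partial_\rho^2G^\rho.$$
The preceding bounds therefore yield
$$\begin{gathered}
|H_\eta|\le C,\qquad |H_\eta-G|\le C\vartheta(\delta+|\eta|/\delta),\qquad |H_\xi|\le C\vartheta|\eta|,\\
|H_s|+|H_{\xi\xi}|\le C\vartheta\delta,\qquad |H_{\xi\eta}|\le C\vartheta,\qquad |H_{\eta\eta}|\le C\vartheta/\delta.
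\end{gathered}$$

Write $d(X,Y)=d\Pi+\Sigma\,dB$. By assumption, $\int|d\Pi|+\int|\Sigma|^2ds=O(1)$. Apply Itô's formula to $\Gamma_s=H(s,X_s,Y_s,\eta_s)$. This gives the required decomposition with $\nu=H_\xi\Sigma+H_\eta\sigma$. The measure $dJ$ consists of $(G-H_\eta)d(A-A')$ and the remaining finite variation terms. Thus
$$|\nu|\le C\vartheta|\eta||\Sigma|+C|\sigma|$$
and
$$|dJ|\le C\vartheta\Big[\Big(\delta+\frac{|\eta|}{\delta}\Big)d(A+A')+|\eta||d\Pi|+\Big(\delta+\delta|\Sigma|^2+\frac{|\sigma|^2}{\delta}+|\beta|\Big)ds\Big].$$
By (5), both quantities in the statement are $O(\vartheta\delta)=O(\omega(\delta))$. $\square$

**Proposition 6.** Suppose also that $\langle Y-Y',dK-dK'\rangle\ge-dS^0$, where $S^0$ is continuous and of finite variation, $S_t^0=0$, and $\sup|S^0|=O(\delta)$. Then
$$|Y_t-Y_t'|\le C\big(\omega(\delta)+\sqrt\delta\big).$$
If $K=K'=0$, the term $\sqrt\delta$ can be omitted.

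*Proof.* Put $\widetilde Y=Y-\Gamma$, $W=\widetilde Y-Y'$ and $\zeta=Z-Z'-\nu$. Then $|\widetilde Y|\le R_1$. By Lemma 5, $dW=-d\Theta+\zeta\,dB$, where
$$\begin{aligned}d\Theta={}&[F(s,X,Y,Z)-F(s,X',Y',Z')]ds\\&+[G(s,X,Y)-G(s,X',Y')]dA'+dJ-d(K-K').\end{aligned}$$
Add and subtract $F(s,X',\widetilde Y,Z)$ and $G(s,X',\widetilde Y)$ in the brackets. By (H1) and (2), Lemma 4 applies with the local time $A'$, with $\lambda=\mu+\ell^2$, and with
$$dL=\omega(|X-X'|+|\Gamma|)\big((1+|Z|^2)ds+dA'\big)+\ell|\nu|ds+|dJ|,$$
$$dS=dS^0+|\Gamma|(|dK|+|dK'|).$$
Here $|W_T|+L_T=O(\omega(\delta))$ and $\sup|S|=O(\delta)$. If $K=K'=0$, we can take $S=0$. Since $|\Gamma_t|\le C\delta$, both claims follow. $\square$

## 4. Penalization

Let $\mathcal N'$ be either $\mathcal N$ or $\mathcal N+\partial I_P$. The latter is maximal monotone, and the closure of its domain is $P\cap Q$.

For $0<\varepsilon\le1$, obtain $F^\varepsilon$ from $F$ by first projecting $z$ onto the ball of radius $1/\varepsilon$. It satisfies (H1) and (2) with the same constants, and $|F^\varepsilon-F|\le\ell\varepsilon|z|^2$. The *penalized equation* is (S1) with $F^\varepsilon$ in place of $F$ and with
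$$dK^\varepsilon=\mathcal M_\varepsilon(Y^\varepsilon)ds+\mathcal N'_\varepsilon(Y^\varepsilon)dA.$$
Put
$$\Lambda_s^\varepsilon=\int_t^s\big(|\mathcal M_\varepsilon(Y^\varepsilon)|dr+|\mathcal N'_\varepsilon(Y^\varepsilon)|dA\big).$$

**Lemma 7.** There is $R>0$, independent of $\varepsilon,t,x$, such that the penalized equation has a unique solution, and $|Y^\varepsilon|\le R$. The processes $\int_t^\cdot|Z^\varepsilon|^2ds$ and $\Lambda^\varepsilon$ have uniformly bounded potential. The function $u^\varepsilon(t,x)=Y_t^\varepsilon$ is continuous, and $Y_s^\varepsilon=u^\varepsilon(s,X_s)$.

*Proof.* We use the classical existence theorem: under (H1) and linear growth in $y$, equation (S1) with $K=0$ has a solution with
$$E\sup e^{\lambda A}|Y|^2+E\int_t^T e^{\lambda A}|Z|^2ds<\infty\quad\text{for all }\lambda.$$
See [15], or [13, Theorem 5.69] with $\varphi=\psi=0$.

Let $\chi:\mathbb R^m\to[0,1]$ be Lipschitz with compact support. For bounded $y$, the functions $F^\varepsilon$ and $G$ are bounded. Hence the drivers $\chi F^\varepsilon-\mathcal M_\varepsilon$ and $\chi G-\mathcal N'_\varepsilon$ have linear growth and satisfy (H1) with a larger $\mu$. The corresponding equation therefore has a solution. Independently of $\chi$ and $\varepsilon$,
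$$\langle y,\chi F^\varepsilon-\mathcal M_\varepsilon y\rangle\le\mu|y|^2+|y|(C+\ell|z|),\qquad \langle y,\chi G-\mathcal N'_\varepsilon y\rangle\le\mu|y|^2+C|y|.$$
Itô's formula for $e^{\lambda(s+A_s)}|Y_s|^2$, with $\lambda=2\mu+\ell^2+1$, gives
$$|Y_s|^2\le CE_se^{\lambda(T-s+A_T-A_s)}\le R^2.$$
Choosing $\chi=1$ on $\{|y|\le R\}$ proves existence. Uniqueness follows from Lemma 4.

For a small $r_0>0$, the maps $\mathcal M_\varepsilon$ are uniformly bounded on $\{|v|\le r_0\}$. Apply monotonicity to $y$ and to the vector $v$ of length $r_0$ in the direction of $\mathcal M_\varepsilon y$. This gives
$$r_0|\mathcal M_\varepsilon y|\le\langle y,\mathcal M_\varepsilon y\rangle+C\qquad(|y|\le R).$$
The same holds for $\mathcal N'_\varepsilon$. Itô's formula for $|Y^\varepsilon|^2$ now yields
$$E_s\int_s^T\big(|Z^\varepsilon|^2dr+2r_0\,d\Lambda^\varepsilon\big)\le R^2+CE_s\int_s^T\big((1+|Z^\varepsilon|)dr+dA\big).$$
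This proves the potential bounds.

Fix $\varepsilon$. Apply Proposition 6 with $K=K'=0$, incorporating the penalties in the drivers. It shows that $u^\varepsilon$ is continuous in $x$, uniformly in $t$. As usual, the flow property and uniqueness give $Y_s^\varepsilon=u^\varepsilon(s,X_s)$ a.s. for each $s$. Taking expectations in the equation and using Lemma 3 gives, for $s\ge t$,
$$|u^\varepsilon(t,x)-u^\varepsilon(s,x)|\le E|u^\varepsilon(s,X_s)-u^\varepsilon(s,x)|+C\sqrt{s-t}+E\Lambda_s^\varepsilon.\tag{6}$$
Since $E\Lambda_s^\varepsilon\le C_\varepsilon\sqrt{s-t}$, the function $u^\varepsilon$ is jointly continuous. The identity $Y_s^\varepsilon=u^\varepsilon(s,X_s)$ then holds a.s. for all $s$ simultaneously. $\square$

**Lemma 8.** Suppose there are numbers $\gamma_\varepsilon\to0$ such that, for every $(t,x)$, almost surely,
$$|\varepsilon\mathcal M_\varepsilon(Y_s^\varepsilon)|\le\gamma_\varepsilon\ \text{ for all }s,\qquad |\varepsilon\mathcal N'_\varepsilon(Y_s^\varepsilon)|\le\gamma_\varepsilon\ \text{ for }dA\text{-a.e. }s.\tag{7}$$
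Then a solution exists from every $(t,x)$, and $u^\varepsilon\to u$ uniformly. In particular, $u$ is continuous.

*Proof.* The case $t=T$ is trivial, so let $t<T$. The inclusion $\mathcal T_\varepsilon y\in\mathcal T(y-\varepsilon\mathcal T_\varepsilon y)$, monotonicity and (7) give
$$\langle Y^\varepsilon-Y^{\varepsilon'},dK^\varepsilon-dK^{\varepsilon'}\rangle\ge-(\gamma_\varepsilon+\gamma_{\varepsilon'})\,d(\Lambda^\varepsilon+\Lambda^{\varepsilon'}).$$
Apply Lemma 4 with $dL=\ell(\varepsilon|Z^\varepsilon|^2+\varepsilon'|Z^{\varepsilon'}|^2)ds$. Uniformly in $(t,x)$,
$$E\sup|Y^\varepsilon-Y^{\varepsilon'}|^2+E\int_t^T|Z^\varepsilon-Z^{\varepsilon'}|^2ds\le C\big((\varepsilon+\varepsilon')^2+\gamma_\varepsilon+\gamma_{\varepsilon'}\big).$$
Thus $(Y^\varepsilon,Z^\varepsilon)$ has a limit $(Y,Z)$, and $u^\varepsilon$ converges uniformly. Define $K$ by (S1).

Along a subsequence, almost surely, $Y^\varepsilon$ and $\int Z^\varepsilon dB$ converge uniformly, and $Z^\varepsilon$ converges in $L^2(t,T)$. Hence $K^\varepsilon\to K$ uniformly. Property (S2) follows from (7).

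By Fatou's lemma, $\liminf\Lambda_T^\varepsilon<\infty$ almost surely. Fix such a sample point, and pass to a further subsequence along which $\Lambda_T^\varepsilon$ is bounded. Then $K$ has finite variation and $dK^\varepsilon\to dK$ weakly.

Let $(y,a,b)$ be as in (S3). By continuity $y_s\in P$ for all $s$, so $b\in\mathcal N'(y)$ holds $dA$-a.e. Monotonicity gives
$$\langle Y^\varepsilon-y,dK^\varepsilon-a\,ds-b\,dA\rangle\ge-\gamma_\varepsilon\big(d\Lambda^\varepsilon+|a|ds+|b|dA\big).$$
Integrate against a nonnegative continuous function and pass to the limit. This proves (S3). $\square$

## 5. Proof of Theorem 1

Uniqueness was proved in Section 2. For existence and continuity, take $\mathcal N'=\mathcal N+\partial I_P$. By Lemma 8, it suffices to verify (7). Pointwise estimates in Steps 1–3 are for $|y|\le R$.

For a closed convex set $\mathcal S\ni0$ and $\theta>0$, put
$$h=\tfrac12\big((d_{\mathcal S}-\theta)^+\big)^2.$$
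This function is convex and $C^1$. Its gradient is a nonnegative multiple of $n_{\mathcal S}$, of length $(d_{\mathcal S}-\theta)^+\le R$. For $\lambda\ge0$, the convex Itô inequality gives
$$\begin{aligned}
h(u^\varepsilon(t,x))\le{}&E\big[e^{-\lambda A_T}h(\kappa(X_T))\big]+E\int_t^Te^{-\lambda A}\langle\nabla h,F^\varepsilon-\mathcal M_\varepsilon\rangle ds\\
&+E\int_t^Te^{-\lambda A}\big(\lambda h+\langle\nabla h,G-\mathcal N'_\varepsilon\rangle\big)dA,
\end{aligned}\tag{8}$$
where the integrands are evaluated along the penalized solution.

Suppose that $\mathcal T$ is maximal monotone with domain contained in $\mathcal S$. By (3) and the locally uniform convergence of $\varepsilon\mathcal T_\varepsilon$, for all small $\varepsilon$,
$$\langle\nabla h,\mathcal T_\varepsilon\rangle\ge\frac{|\nabla h|\,d_{\mathcal S}}{2\varepsilon}.\tag{9}$$

**Step 1: the interior constraint, for all admissible data.** Take $\mathcal S=P$ and $\lambda=0$. The terminal term in (8) vanishes. Since $G$ is bounded and $d_P>\theta$ wherever $\nabla h\ne0$, inequality (9) makes the $dA$ integrand nonpositive for small $\varepsilon$. The $ds$ integrand is at most
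$$|\nabla h||F^\varepsilon|-\frac{|\nabla h|^2}{2\varepsilon}\le\frac\varepsilon2|F^\varepsilon|^2.$$
Hence $h(u^\varepsilon)\le C\varepsilon$. Since $\theta$ is arbitrary, $d_P(u^\varepsilon)\to0$ uniformly. Therefore $\varepsilon\mathcal M_\varepsilon(u^\varepsilon)\to0$ uniformly, which is the first half of (7).

**Step 2: the boundary constraint under (I).** Take $\mathcal S=Q$ and $\lambda=0$. Again the terminal term vanishes, and the $dA$ integrand is nonpositive for small $\varepsilon$.

Put $\bar y=y-\varepsilon\mathcal M_\varepsilon y$, so that $|\bar y|\le R$ and $\mathcal M_\varepsilon y\in\mathcal M(\bar y)$. Monotonicity of $\nabla h$, followed by (I), gives
$$\langle\nabla h(y),\mathcal M_\varepsilon y\rangle\ge\langle\nabla h(\bar y),\mathcal M_\varepsilon y\rangle\ge\langle\nabla h(\bar y),F^\varepsilon(s,x,\bar y,z)\rangle.$$
So the $ds$ integrand is at most
$$\langle\nabla h(y),F^\varepsilon(s,x,y,z)\rangle-\langle\nabla h(\bar y),F^\varepsilon(s,x,\bar y,z)\rangle.$$
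By Step 1, $y-\bar y\to0$ uniformly along the solutions. The function $\langle\nabla h,F\rangle/(1+|z|^2)$ is uniformly continuous for $|y|\le R$. Hence the integrand is at most $o(1)(1+|Z^\varepsilon|^2)$, with a deterministic $o(1)$ independent of $(t,x)$.

It follows that $d_Q(u^\varepsilon)\to0$ uniformly. Together with Step 1 and compactness, this gives $d_{P\cap Q}(u^\varepsilon)\to0$ uniformly. Thus $\varepsilon\mathcal N'_\varepsilon(u^\varepsilon)\to0$ uniformly, and (7) holds.

To finish (a), assume (C). Clearly $\kappa(\overline D)\subset Q$. If $a\in\partial\varphi(y)$, then
$$\nabla\varphi_\varepsilon(y+\varepsilon a)=a,\qquad \varepsilon\nabla\psi_\varepsilon(y+\varepsilon a)\to n_Q(y).$$
Evaluate the first and third inequalities of (1) at $y+\varepsilon a$, multiply by $\varepsilon$, and let $\varepsilon\to0$. We obtain $\langle n_Q(y),a\rangle\ge0\ge\langle n_Q(y),F\rangle$, which implies (I).

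**Step 3: sufficiency in (b).** We first recall why $dA$ is carried by $\{s:(s,X_s)\in\mathcal R\}$; compare [3, Chapter V]. For $a\ge0$, let $\tau_a=\inf\{s\ge t:A_s>a\}\wedge T$. On $\{\tau_a<T\}$, the process $A$ increases immediately after $\tau_a$. By the strong Markov property, $(\tau_a,X_{\tau_a})\in\mathcal R$ a.s. on this event. Consequently
$$E\int_t^T1_{\mathcal R^c}(s,X_s)dA_s=\int_0^\infty\mathbb P\big(\tau_a<T,\ (\tau_a,X_{\tau_a})\notin\mathcal R\big)da=0.$$
It therefore suffices to prove that $d_{P\cap Q}(u^\varepsilon)\to0$ uniformly on $\mathcal R$.

Fix $0<\theta<R$, and take
$$\mathcal S=\Big(1-\frac{\theta}{2R}\Big)\big(P\cap Q\cap\{|y|\le R\}\big).$$
This is a compact convex subset of $\operatorname{int}P\cap\operatorname{int}Q$. Since $|\pi_{P\cap Q}y|\le|y|$, we have
$$d_{P\cap Q}\le d_{\mathcal S}\le d_{P\cap Q}+\theta/2.$$
In particular, $h\circ\kappa=0$ on $\partial D$.

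The maps $\mathcal M_\varepsilon$ are uniformly bounded on $\mathcal S$. By monotonicity,
$$\langle\nabla h(y),\mathcal M_\varepsilon y\rangle\ge\langle\nabla h(y),\mathcal M_\varepsilon\pi_{\mathcal S}y\rangle\ge-C_\theta.$$
Wherever $\nabla h\ne0$, (3) gives $\langle n_{\mathcal S},n_{P\cap Q}\rangle\ge d_{P\cap Q}^2\ge\theta^2/4$. Hence, for small $\varepsilon$,
$$\langle\nabla h,\mathcal N'_\varepsilon\rangle\ge\frac{\theta^2}{8R\varepsilon}|\nabla h|.$$
Also $h\le R|\nabla h|$. So, for each fixed $\lambda$, the $dA$ integrand in (8) is nonpositive once $\varepsilon$ is small enough. By Cauchy–Schwarz and Lemma 7, for such $\varepsilon$ and all $(t,x)$,
$$h(u^\varepsilon(t,x))\le w_\lambda(t,x):=E\big[e^{-\lambda A_T}h(\kappa(X_T))\big]+C'_\theta\Big(E\int_t^Te^{-2\lambda A_s}ds\Big)^{1/2}.$$
The constant $C'_\theta$ does not depend on $\lambda$.

The functions $w_\lambda$ are continuous. As $\lambda\to\infty$, they decrease to zero on
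$$\mathcal R\cup(\{T\}\times\partial D).$$
If $\mathcal R$ is closed, this set is compact, and Dini's theorem makes the convergence uniform. Hence $\limsup_{\varepsilon\to0}\sup_{\mathcal R}d_{P\cap Q}(u^\varepsilon)\le\theta$. Letting $\theta\to0$ proves (7).

**Step 4: necessity in (b).** Take the admissible data
$$m=1,\quad\mathcal M=0,\quad\mathcal N=\partial I_{(-\infty,0]},\quad F=1,\quad G=\kappa=0.$$
Let $(Y,Z,K)$ be a solution, and write $\tau=\tau^{t,x}$. Apply (S3) with $a=b=0$.

* The paths $y=0$ and $y=2Y$ give $Y\,dK=0$.
* The paths $y_s=Y_s\pm(\tau-s)^+$ give $K=0$ on $[t,\tau]$.

Since $dY=dK-ds+Z\,dB$, the convex Itô inequality shows that $(Y^-)^2$ is a local submartingale. It is dominated by an integrable variable and vanishes at $T$. Hence $Y\ge0$.

If $\tau<T$, then $\tau$ belongs to the support of $dA$, so $Y_\tau\le0$ by (S2). Thus $Y_\tau=0$ in every case. The process $Y_s+s$, stopped at $\tau$, is a martingale. Therefore
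$$u(t,x)=E\tau^{t,x}-t,\qquad \mathcal R=\{(t,x):t<T,\ u(t,x)=0\}.$$
If $u$ is continuous, then $\mathcal R$ is closed. This completes the proof. $\square$

**Checking the criterion.** For $x\in\partial D$, (4) gives $A_s\ge\int_t^s\mathcal L\phi\,dr+M_s$, where $M$ is a time-changed Brownian motion.

* If $g^*\nabla\phi\ne0$ at $(t,x)$, the law of the iterated logarithm makes this lower bound positive at times arbitrarily close to $t$.
* If $\mathcal L\phi(t,x)>0$, the same conclusion holds, because $M_s\ge0$ at times $s>t$ arbitrarily close to $t$.

If one of these alternatives holds at every boundary point, then $\mathcal R=[0,T)\times\partial D$, which is closed.

In contrast, take $D=(0,1)$, $g=0$ and $f(t,x)=T/2-t$. Then $(t,1)\in\mathcal R$ exactly when $t<T/2$, so $\mathcal R$ is not closed. Thus (I) cannot simply be deleted from Theorem 1(a).

## 6. Proof of Theorem 2

### Parts (a) and (b)

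Use the penalization with $\mathcal N'=\partial\psi$. Take $R$ from Lemma 7 and $R_1$ from Section 3. We omit the superscript $\varepsilon$ on processes, and put $U=\nabla\varphi_\varepsilon(Y)$ and $V=\nabla\psi_\varepsilon(Y)$.

By (1) and Young's inequality,
$$\langle U+V,F^\varepsilon-U\rangle\le-\tfrac12|U|^2+C(1+|Z|^2),\qquad \langle U+V,G-V\rangle\le-\tfrac12|V|^2+C.$$
We have $0\le\varphi_\varepsilon\le\varphi$ and $0\le\psi_\varepsilon\le\psi$. The convex Itô inequality and Lemma 7 therefore give
$$(\varphi_\varepsilon+\psi_\varepsilon)(Y_s)+\tfrac12E_s\int_s^T\big(|U|^2dr+|V|^2dA\big)\le C.\tag{10}$$
Since $\varphi_\varepsilon\ge\frac\varepsilon2|\nabla\varphi_\varepsilon|^2$, and likewise for $\psi$, condition (7) holds with $\gamma_\varepsilon=C\sqrt\varepsilon$. Hence $u^\varepsilon\to u$. It suffices to prove the estimates for $u^\varepsilon$, uniformly in $\varepsilon$.

The convex Itô inequality and (1) also give a decomposition
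$$d\psi_\varepsilon(Y)=dL^+-dL^-+dM,\qquad dL^-=c|U|(1+|F^\varepsilon|)ds+|V||G|dA,$$
where $L^+$ is nondecreasing and $M=\int\langle V,Z\,dB\rangle$ is a martingale. By (10), $L^-$ has bounded potential. Since $\psi_\varepsilon(Y)$ is bounded, $L^+$ has bounded potential too. Consequently
$$L_T^++L_T^-+\sup|M|=O(1),$$
and BDG gives $\langle M\rangle_T=O(1)$.

Now consider two starting points $(t,x)$ and $(t,x')$. Put $\Psi=\psi_\varepsilon(Y)-\psi_\varepsilon(Y')$. Convexity gives
$$\langle Y-Y',V\rangle\ge\Psi\ge\langle Y-Y',V'\rangle,\qquad \langle Y-Y',U-U'\rangle\ge0.$$
Hence
$$\langle Y-Y',dK-dK'\rangle\ge\Psi\,d(A-A').$$
This is the correct replacement for the inequality discussed in Section 1.2. Integration by parts gives
$$S_s^0:=-\int_t^s\Psi\,d(A-A')=-\Psi_s(A_s-A'_s)+\int_t^s(A-A')\,d\Psi.$$
By (5), the decomposition above and BDG, we have $\sup|S^0|=O(\omega_f(|x-x'|))$. Proposition 6 now yields
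$$|u^\varepsilon(t,x)-u^\varepsilon(t,x')|\le C\,\bar\omega(|x-x'|),\qquad \bar\omega=\omega\circ\omega_f+\sqrt{\omega_f}.$$

The function $\bar\omega$ is concave and nondecreasing. By Jensen's inequality and Lemma 3, the first term on the right of (6) is at most $C\bar\omega(\sqrt{s-t})$. By Cauchy–Schwarz and (10),
$$E\Lambda_s^\varepsilon\le C\big(\sqrt{s-t}+\sqrt{EA_s}\big)\le C(s-t)^{1/4}\le C\bar\omega(\sqrt{s-t}).$$
This proves (a).

If $\mathcal M=\mathcal N=0$, then $K^\varepsilon=0$ and $\Lambda^\varepsilon=0$. The last assertion of Proposition 6 allows the same argument with $\bar\omega=\omega\circ\omega_f$. This proves (b).

### Part (c)

Let $D=(0,1)$, $m=1$ and $F=G=\kappa=\varphi=0$. Define
$$\psi(y)=+\infty\ \ (y<0),\qquad \psi(0)=0,\qquad \psi(y)=\frac1{\log y}\ \ (0<y\le e^{-2}).$$
On $(0,e^{-2}]$, the derivative $\psi'(y)=-1/(y\log^2y)$ is increasing. For $y>e^{-2}$, define $\psi$ as its tangent line at $e^{-2}$ plus $(y-e^{-2})^2$. Then $\psi$ is convex and lower semicontinuous, with a minimizer in $(0,\infty)$. All compatibility inequalities of [14] hold, because their inner products vanish. The other hypotheses of [14] are immediate.

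*Space exponent.* Take $g=0$ and $f=-1$, so that $A_s=(s-t-x)^+$. Let $v$ solve $v'=-\psi'(v)$ with $v(0)=0$ and $v(a)>0$ for $a>0$. Then
$$Y_s=v(A_T-A_s),\qquad u(t,x)=v\big((T-t-x)^+\big).$$
For small $a$,
$$a=\int_0^{v(a)}y\log^2y\,dy\le v(a)^2\log^2v(a).$$
So $v(a)\le Ca^\alpha$ fails near zero for every $\alpha>1/2$. For each $t$ with $0<T-t<1$, the function $u(t,\cdot)$ is therefore not Hölder of any order greater than $1/2$.

*Time exponent.* Take $g=1$ and $f=0$. Put
$$m_a=\max\{|u(s,x)|:\ T-a\le s\le T,\ 0\le x\le1\}.$$
By continuity, $m_a\to0$ as $a\to0$. Start the process from $(T-a,0)$. Then $A_T\ge(B_T-B_{T-a})^-$, so $EA_T\ge\sqrt{a/(2\pi)}$.

Let $a$ be small and fix $b\in(m_a,e^{-2})$. By uniform convergence, $Y^\varepsilon\le b$ for small $\varepsilon$. Since $\psi_\varepsilon'$ is nondecreasing,
$$u^\varepsilon(T-a,0)=-E\int_{T-a}^T\psi_\varepsilon'(Y^\varepsilon)\,dA\ge-\psi_\varepsilon'(b)\,EA_T.$$
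Letting $\varepsilon\to0$ gives $m_a\ge EA_T/(b\log^2b)>0$. Now let $b\downarrow m_a$ to obtain
$$m_a^2\log^2m_a\ge\sqrt{a/(2\pi)}.$$
Since $u(T,\cdot)=0$, this rules out every Hölder exponent greater than $1/4$ in time. $\square$

## References

1. G. Barles, *Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications*, J. Differential Equations 154 (1999).
2. G. Barles, F. Da Lio, *Local $C^{0,\alpha}$ estimates for viscosity solutions of Neumann-type boundary value problems*, arXiv:0910.4721.
3. R. M. Blumenthal, R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.
4. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
5. E. Cépa, *Problème de Skorohod multivoque*, Ann. Probab. 26 (1998).
6. L. Di Persio, M. Garbelli, A. Zălinescu, *Mild solutions for path-dependent parabolic PDEs with Neumann boundary conditions via generalized BSDEs*, arXiv:2601.16178.
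7. E. R. Jakobsen, C. A. Georgelin, *Continuous dependence results for non-linear Neumann type boundary value problems*, arXiv:0807.1633.
8. J. Li, S. Tang, *Optimal stochastic control with recursive cost functionals of stochastic differential systems reflected in a domain*, arXiv:1202.1412.
9. P.-L. Lions, A.-S. Sznitman, *Stochastic differential equations with reflecting boundary conditions*, Comm. Pure Appl. Math. 37 (1984), 511–537.
10. L. Maticiuc, A. Răşcanu, *A stochastic approach to a multivalued Dirichlet–Neumann problem*, Stochastic Process. Appl. 120 (2010), 777–800.
11. L. Maticiuc, A. Răşcanu, *On the continuity of the probabilistic representation of a semilinear Neumann–Dirichlet problem*, arXiv:1309.4935.
12. L. Maticiuc, A. Răşcanu, *$L^p$-variational solutions of multivalued backward stochastic differential equations*, arXiv:1910.09977.
13. E. Pardoux, A. Răşcanu, *Stochastic Differential Equations, Backward SDEs, Partial Differential Equations*, Springer, 2014.
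14. E. Pardoux, A. Răşcanu, *Continuity of the Feynman–Kac formula for a generalized parabolic equation*, arXiv:1602.01309.
15. E. Pardoux, S. Zhang, *Generalized BSDEs and nonlinear Neumann boundary value problems*, Probab. Theory Related Fields 110 (1998), 535–558.
16. A. Răşcanu, *Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators*, arXiv:1402.0748.
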